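\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
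\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tp}{top}

\title[The eigencurve at RM points]{On the ramification index of the eigencurve at weight one points with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $p$-regular classical weight one points at which the eigencurve is ramified over the weight space. We show that the ramification index is $2$ exactly when a Selmer group built from a fundamental unit vanishes. For $p$ odd, under the Taylor--Wiles condition, we prove that this happens for $100\%$ of the $p$-regular points in every family of twists by ring class characters of order dividing $p^m$, ordered by conductor.
\end{abstract}

\maketitle

\section{Introduction}

Bella\"iche and Dimitrov \cite[Theorem 1.1]{BD} proved that the eigencurve is smooth at each classical cuspidal weight one point which is regular at $p$. They also proved that the weight map ramifies there precisely when the form has real multiplication by a quadratic field in which $p$ splits. Their theorem leaves open the value of the ramification index in that case, which is expected to be always $2$ (cf.~\cite[\S2.3]{BeD2}). We prove that it is $2$ for a density one set of such points.

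We begin with some notation. Fix a prime $p$ and an embedding $\bar\Q\hookrightarrow\bar\Q_p$. Let $K$ be a real quadratic field in which $p$ splits as $v\bar v$, the place $v$ being given by the embedding. Since $K\cap\Q(\mu_{p^\infty})=\Q$, we can fix $\sigma\in G_\Q\setminus G_K$ acting trivially on $\mu_{p^\infty}$. We put $g^\sigma=\sigma^{-1}g\sigma$ and $\chi^\sigma(g)=\chi(g^\sigma)$. Decomposition and inertia groups are denoted by $G_w\supset I_w$, with $G_{\bar v}=\sigma^{-1}G_v\sigma$.

Let $f$ be a weight one newform of level $M$ whose Galois representation is $\rho=\Ind_K^\Q\chi$, with $\chi^\sigma$ unramified at $v$. Let $f_\alpha$ be its $p$-stabilization with $U_p$-eigenvalue $\chi^\sigma(\Frob_v)$. The character
$$\psi=\chi/\chi^\sigma$$
is totally odd and satisfies $\psi^\sigma=\psi^{-1}$. We write $\bar\psi$ for its reduction to characteristic $p$. The form $f$ is regular at $p$ when $\psi_{|G_v}\ne1$, and we then call $f_\alpha$ an \emph{RM point}. Let $\cT$ be the completed local ring at $f_\alpha$ of the eigencurve whose tame level is that of $f$, and let $\Lambda$ be the corresponding completed local ring of the weight space. The ramification index is
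$$e(f_\alpha)=\dim_{\bar\Q_p}\cT/\gm_\Lambda\cT\geq2 .$$

Fix $m\ge1$. Let $\cX$ be the group of characters $\eta:G_K\to\mu_{p^m}$ which are unramified at $p$ and satisfy $\eta^\sigma=\eta^{-1}$. For $p$ odd these are ring class characters, and the conductor of $\eta$ is a square-free integer $Q(\eta)$. Replacing $\chi$ by $\chi\eta$ gives a $p$-stabilized newform $f_{\eta,\alpha}$ with the same residual representation as $f_\alpha$, and replaces $\psi$ by $\psi\eta^2$. Let $\cX^{\reg}$ be the set of $\eta$ for which this form is regular at $p$.

\begin{thm}\label{main}
Let $f_\alpha$ be an RM point. Assume that $p$ is odd and that $\bar\psi$ is non-trivial on $G_{K(\mu_p)}$. Then, for every $m\geq1$,
$$\lim_{X\to\infty}\frac{\#\{\eta\in\cX^{\reg}: Q(\eta)\le X,\ e(f_{\eta,\alpha})=2\}}{\#\{\eta\in\cX^{\reg}: Q(\eta)\le X\}}=1 .$$
\end{thm}

The assumption on $\bar\psi$ is the Taylor--Wiles condition. It fails only when $p\equiv3\pmod 4$ and $\bar\psi$ cuts out $K(\sqrt{-p})$, so it is automatic if $p\nmid M$. Nothing is assumed about class numbers, minimality or the residual behavior at $p$, and no transcendence conjecture is used. All conductors prime to $p$ are allowed. Moreover $\cX^{\reg}$ contains at least one of $\eta$ and $\eta^{-1}$, for each $\eta\in\cX$.

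The proof rests on the following criterion, valid for every $p$. Let $u$ be the square of a fundamental unit of $K$, and let
$$0\to\Q_p(1)\to V\to\Q_p\to0$$
be the extension of $G_K$-representations attached to $u$ by Kummer theory.

\begin{thm}\label{criterion}
Let $f_\alpha$ be an RM point, and let $S$ consist of the places of $K$ above $p\infty$ and those where $\psi$ ramifies. Then $e(f_\alpha)=2$ if and only if the restriction map
$$\rH^1(G_{K,S},V\otimes\psi)\longrightarrow\rH^1(K_{\bar v},V\otimes\psi),$$
whose source and target have dimension $2$, is injective.
\end{thm}

The index was first shown to be $2$, under additional hypotheses, by Cho and Vatsal \cite{CV}. Betina \cite{Be} proved that it is even and gave a sufficient condition for it to be $2$, in terms of an unramified Iwasawa module over a multiple $\Z_p$-extension. He obtained a converse for Klein projective image under a class number assumption. Hida \cite{Hi} studied the integral Hecke algebra, and numerical examples can be found in \cite[\S7.3]{DG}. To our knowledge it was not known, for general $p$ and $K$, that the index is $2$ for even one RM point with a given residual representation. The complementary case of points which are irregular at $p$ is studied in \cite{BeD1,BMP}.

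One reason to care about the index is the work of Darmon, Lauder and Rotger \cite{DLR}. They relate the Fourier coefficients of a non-classical generalized eigenform attached to $f_\alpha$ to ring class fields of $K$. When the index is $2$, such a form and $f_\alpha$ span the whole generalized eigenspace.

\begin{cor}\label{corollary}
Under the assumptions of Theorem~\ref{main}, the following holds for all $\eta$ in a subset of density one of $\cX^{\reg}$. The completed local ring of the eigencurve at $f_{\eta,\alpha}$ is obtained from $\Lambda$ by adjoining the square root of a uniformizer, and the generalized eigenspace of $f_{\eta,\alpha}$ in overconvergent weight one forms has dimension $2$.
\end{cor}

We do not prove that $e(f_\alpha)=2$ at \emph{every} RM point, and this remains open. We know of no expression for the determinant of the map in Theorem~\ref{criterion} in terms of logarithms of algebraic numbers, so we cannot appeal to the Baker--Brumer theorem as in \cite{BD}.

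\medskip
Here is an outline of the argument. Theorem~\ref{criterion} is proved in \S\ref{deform}, by applying the reciprocity law to the second order part of the ordinary deformation of $\rho$. In \S\ref{cheb} we cover almost all of $\cX$ by grids, along which a bounded number of Taylor--Wiles primes vary. In \S\ref{selmer} we represent the Selmer complex by a matrix over a group ring. We show that the iterated differences of this matrix are given by Frobenius elements in Heisenberg extensions of bounded degree, and hence are equidistributed. Because $V$ is reducible, this gives no information on some pairs of Selmer classes. We get around that in \S\ref{proofs} in two steps: we first bound the exponent of a class group, and then use the bound to select a suitable lattice in $V$ from a finite list.

The use of grids, and of sums of Cassels--Tate pairings over cubes, is due to Smith \cite{Sm}. Pairings of a class with itself, which we meet in the last step, are also the main issue in the function field work \cite{KPS}. Twisting at primes with no local cohomology is an idea of Mazur and Rubin \cite{MR}, and interpolation over group rings along such primes appears in the work of Kriz and Nordentoft \cite{KN}. Our main analytic input is a theorem of Lemke Oliver and Smith \cite{LS}.

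\section{Deformation theory}\label{deform}

In this section $p$ is arbitrary and coefficients are in $\bar\Q_p$.

\subsection{A Selmer group}
Choose compatible $p^n$-th roots $u_n$ of $u$ and a generator of $\Z_p(1)$, and let $\nu:G_K\to\Z_p(1)$ be the Kummer cocycle. Thus $V=\Q_p^2$, with
$$g(s,t)=(\chi_{\cyc}(g)s+\nu(g)t,\ t).$$
A cocycle with values in $V\otimes\psi$ is a pair $(h,b)$, where $b$ is a cocycle for $\psi$ and $h$ is a cochain for $\psi(1)$ with $dh=-\nu\cup b$.

Call a finite set $S$ of places of $K$ \emph{admissible} for $\psi$ if it contains the places above $p\infty$ and those where $\psi$ ramifies, and if $\psi_{|G_w}\neq1$ for all $w\in S$. The set in Theorem~\ref{criterion} is admissible. We put
$$\Sel_S(\psi)=\ker\left(\rH^1(G_{K,S},V\otimes\psi)\to\rH^1(K_{\bar v},V\otimes\psi)\right).$$

\begin{lemma}\label{basic}
Let $S$ be admissible.
\begin{enumerate}
\item For $w\in S$ finite, the cohomology of $G_w$ with values in $\psi^{\pm1}$ or $\psi^{\pm1}(1)$ is zero if $w\nmid p$. If $w\mid p$, it is a line placed in degree $1$.
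\item $\rH^i(G_{K,S},\psi^{\pm1}(1))=0$ for all $i$.
\item $\rH^2(G_{K,S},\psi^{\pm1})=0$, and $\rH^1(G_{K,S},\psi^{\pm1})$ maps isomorphically onto $\rH^1(K_v,\psi^{\pm1})\oplus\rH^1(K_{\bar v},\psi^{\pm1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from local duality and the local Euler characteristic formula. By Kummer theory and the $S$-unit theorem in the field cut out by $\psi$, the group $\rH^1(G_{K,S},\psi^{\pm1}(1))$ has dimension $\sum_{w\in S}\dim\rH^0(K_w,\psi^{\pm1})=0$. As $\psi^{\pm1}(1)$ is totally even, its global Euler characteristic is zero, which gives (2). Part (3) follows from (1), (2) and the Poitou--Tate sequence.
\end{proof}

In particular both spaces in Theorem~\ref{criterion} have dimension $2$.

\subsection{The deformation to second order}
We use the following facts from \cite[Proposition 5.1 and \S6]{BD}. One has $\cT\simeq\bar\Q_p[[Y]]$. There is a deformation $\rho_\cT$ of $\rho$ to $\cT$ which is non-trivial modulo $Y^2$. It has a $G_v$-stable direct summand $\cT e_1$, with unramified quotient lifting $\chi^\sigma$. Finally, the ideal $\gm_\Lambda\cT$ is generated by the values of $\det\rho_\cT/\det\rho-1$ on $I_v$.

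Since $\psi_{|G_v}\ne1$, the vectors $e_1$ and $e_2=\rho_\cT(\sigma^{-1})e_1$ reduce to eigenvectors of $G_K$ for $\chi$ and $\chi^\sigma$. In the basis $(e_1,e_2)$, the group $G_v$ is upper triangular with unramified lower right entry, and $G_{\bar v}$ is lower triangular with unramified upper left entry.

Modulo $Y^2$, the diagonal entries of $\rho_\cT\rho^{-1}$ on $G_K$ are given by homomorphisms $G_K\to\bar\Q_p$, each unramified at one place above $p$. These vanish, because the only $\Z_p$-extension of $K$ is the cyclotomic one. Hence, on $G_K$,
$$\rho_\cT\rho^{-1}=\begin{pmatrix}1+Y^2a+O(Y^3)&Yb+O(Y^2)\\ Yc+O(Y^2)&1+O(Y^2)\end{pmatrix}.$$
Here $b$ and $c$ are cocycles for $\psi$ and $\psi^{-1}$, and
\begin{equation}\label{abc}
da=-b\cup c,\qquad c_{|G_v}=0,\qquad b_{|G_{\bar v}}=0,\qquad a_{|I_{\bar v}}=0 .
\end{equation}
The pair $(b,c)$ is the restriction of a non-zero class in $\rH^1(\Q,\ad\rho)$, and $\sigma$ exchanges its two components. So the classes of $b$ and $c$ are both non-zero (compare \cite[\S2]{Be}). On $I_v$ one has $\det\rho_\cT/\det\rho\equiv1+Y^2a \pmod{Y^3}$. Therefore
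\begin{equation}\label{e2}
e(f_\alpha)=2\iff a_{|I_v}\neq0 .
\end{equation}

\subsection{Use of the reciprocity law}
The next proposition contains Theorem~\ref{criterion}.

\begin{prop}\label{crit}
For any admissible $S$, one has $e(f_\alpha)=2$ if and only if $\Sel_S(\psi)=0$.
\end{prop}
\begin{proof}
For $w\notin S$, Frobenius acts on the maximal pro-$p$ quotient of $I_w$ by the norm of $w$, which is not a root of unity. So $b$ and $c$ vanish on $I_w$, and then so does $a$. Thus $a,b,c$ are cochains on $G_{K,S}$.

By Lemma~\ref{basic}(2) there is a cochain $h$ with $dh=-\nu\cup b$. By Lemma~\ref{basic}(2) and (3), the group $\Sel_S(\psi)$ lies in the line spanned by $(h,b)$. The restriction $h_{\bar v}$ of $h$ to $G_{\bar v}$ is a cocycle. Since $\rH^0(K_{\bar v},\psi)=0$, we have $\Sel_S(\psi)=0$ if and only if the class of $h_{\bar v}$ is non-zero. By Lemma~\ref{basic}(3) and (\ref{abc}), the class of $c$ spans $\rH^1(K_{\bar v},\psi^{-1})$. So this condition is equivalent to $\inv_{\bar v}(h\cup c)\neq0$.

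By (\ref{abc}), $z=h\cup c+\nu\cup a$ is a $2$-cocycle on $G_{K,S}$ with values in $\bar\Q_p(1)$. Its local invariants therefore sum to zero. Let $w\in S$ be finite and prime to $p$. Then $c$ is a coboundary on $G_w$, so it vanishes on the open subgroup $G_w\cap\ker\psi$. On this subgroup $a$ is a homomorphism, and $z=\nu\cup a$ is a coboundary because $u$ is a unit. Hence $\inv_wz=0$. At $\bar v$ the homomorphism $a$ is unramified, so $\inv_{\bar v}(\nu\cup a)=0$. We are left with
$$\inv_{\bar v}(h\cup c)=-\inv_v(\nu\cup a)=\pm a(\mathrm{rec}_v(u)).$$
Since $u$ has infinite order in $\Z_p^\times$, the right side is non-zero if and only if $a_{|I_v}\ne0$. We conclude by (\ref{e2}).
\end{proof}

\section{Applications of the Chebotarev theorem}\label{cheb}

From now on we make the assumptions of Theorem~\ref{main}. Implied constants may depend on $f$, $p$ and $m$. Let $\cX(X)=\{\eta\in\cX:Q(\eta)\le X\}$ and $N(X)=\#\cX(X)$.

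\subsection{Counting ring class characters}
For a prime $\ell\neq p$ unramified in $K$, let $Y_\ell$ be the group of characters of $(\cO_K/\ell)^\times/\F_\ell^\times$ of order dividing $p^m$. Let $\mathrm w$ be the multiplicative function, supported on square-free products of such primes, with $\mathrm w(\ell)=\#Y_\ell-1$. Since $\#Y_\ell=\gcd(p^m,\ell\mp1)$ according as $\ell$ is split or inert, the mean value of $\mathrm w(\ell)$ is $m$.

By class field theory, restriction to inertia $\cX\to\bigoplus_\ell Y_\ell$ has finite kernel and cokernel. Wirsing's theorem \cite{Wi} gives $\sum_{Q\le X}\mathrm w(Q)\asymp X(\log X)^{m-1}$. Hence, uniformly in square-free $r$,
\begin{equation}\label{count}
N(X)\asymp X(\log X)^{m-1},\qquad\#\{\eta\in\cX(X):r\mid Q(\eta)\}\ll \frac{\mathrm w(r)}{r}N(X).
\end{equation}
We also use the standard bound \cite[Theorem 01]{HT}
\begin{equation}\label{HT}
\sum_{Q\le X}\mathrm w'(Q)\ll\frac X{\log X}\prod_{\ell\le X}\Big(1+\frac{\mathrm w'(\ell)}\ell\Big),
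\end{equation}
for $\mathrm w'$ multiplicative and supported on square-free integers, with $0\le \mathrm w'(\ell)\le2p^m$.

\subsection{Auxiliary primes}
Choose a finite $\sigma$-stable set $S_0$ of places $w\nmid pM$, split in $K(\mu_p)$ and with $\bar\psi(\Frob_w)\neq1$, such that the $S_0$-class number of $K$ is prime to $p$. This is possible because the field cut out by $\mu_p$ and $\bar\psi$ has degree prime to $p$ over $K$. Let $M_0$ be the product of $pM$ and the primes below $S_0$. Put $K'=K(\mu_{p^m})$, and let $K''$ be obtained from $K'$ by adjoining the $p^m$-th roots of the $S_0$-units of $K$.

\begin{defn}
A prime $\gl$ of $K'$ is \emph{auxiliary} if it lies above a rational prime $\ell\nmid M_0$ which splits completely in $K''$, and if $\bar\psi(\Frob_\gl)\ne1$.
\end{defn}

Auxiliary primes have positive density, since $K''/K(\mu_p)$ is a $p$-extension. Let $\gl$ be auxiliary and $\lambda=\gl\cap K$. By class field theory there is a unique character $\xi_\gl:G_K\to\mu_{p^m}$ which is unramified outside $\lambda$, split at $S_0$, and given on $\cO_{K,\lambda}^\times$ by the power residue symbol $(\frac\cdot\gl)_{p^m}$. Put $\eta_\gl=\xi_\gl/\xi_\gl^\sigma\in\cX$.

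As $\gl$ runs over the primes above $\ell$, the character $\eta_\gl$ runs twice over the generators of a subgroup of $\cX$ which maps isomorphically onto $Y_\ell$. For each finite place $w$ of $K$, reciprocity provides $a_w\in K^\times$, a unit outside $S_0\cup\{w,\sigma w\}$, such that
\begin{equation}\label{kummer}
\eta_\gl(\Frob_w)=\Big(\frac{a_w}\gl\Big)_{p^m}\quad\text{for all auxiliary $\gl$ with $w\nmid\ell$}.
\end{equation}

\subsection{Grids}
Fix integers $d,D\ge2$, and let $X$ tend to infinity. Put
$$t_0=\exp\big((\log X)^{1/2}\big),\qquad \delta=\exp\big(-(\log X)^{1/5}\big).$$
For $i\ge0$, let $J_i=(2^{i/d}t_0,2^{(i+1)/d}t_0]$, and let $P_i$ be the set of characters $\eta_\gl$ with $\ell\in J_i$. Say that $\ell$ is \emph{active} for $\eta\in\cX$ if it lies below an auxiliary prime and $\eta$ generates $Y_\ell$.

\begin{defn}
A \emph{grid} is a set
$$\cG=\{\eta_0\eta_1\cdots\eta_d:\ \eta_j\in P_{i_j}\text{ for }1\le j\le d\},$$
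where $i_1<\dots<i_d$ and $\eta_0\in\cX$ are fixed. We require that $\eta_0$ be unramified at the primes of $J_{i_1},\dots,J_{i_d}$, and that it have no active prime in $\bigcup_{i\le i_d}J_i$.
\end{defn}

Call an integer $Q$ \emph{good} if, for every Galois extension $L/\Q$ of degree at most $D$ unramified outside $M_0Q$, and every non-trivial irreducible character $\tau$ of $\Gal(L/\Q)$, one has
\begin{equation}\label{good}
\Big|\sum_{\ell\le t}\tau(\Frob_\ell)\Big|\le\frac{\delta\,t}{\log t}\qquad\text{for all }t\geq t_0 .
\end{equation}
We need the following weak form of the averaged Chebotarev theorem of Lemke Oliver and Smith.

\begin{thm}[{\cite[\S1]{LS}}]\label{LOS}
Given $D$ and $\epsilon>0$, there are constants $B,\gamma>0$ with the following property. Among the Galois extensions $L\ne\Q$ of $\Q$ of degree at most $D$, there is an exceptional set containing $O(Y^\epsilon)$ fields of absolute discriminant $\Delta_L\le Y$, for every $Y$. For $L$ outside this set and every faithful irreducible character $\tau$ of $\Gal(L/\Q)$,
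$$\sum_{\ell\le t}\tau(\Frob_\ell)\ll\frac t{\log t}\exp\big(-\gamma\sqrt{\log t}\big)\qquad\text{for }t\ge(\log\Delta_L)^B .$$
The implied constants depend only on $D$ and $\epsilon$.
\end{thm}

\begin{prop}\label{grids}
All but $o(N(X))$ elements of $\cX(X)$ are covered by pairwise disjoint grids $\cG\subset\cX(2X)$ such that:
\begin{enumerate}
\item[(G1)] $Q(\eta_0)$ has at most $(\log\log X)^2$ prime factors;
\item[(G2)] $Q(\eta)Q(\eta')$ is good for all but a proportion $\delta$ of the pairs $(\eta,\eta')\in\cG^2$.
\end{enumerate}
\end{prop}
\begin{proof}
A grid is recovered from any of its elements by taking the first $d$ active primes beyond $t_0$. So distinct grids are disjoint. A grid meeting $\cX(X)$ is contained in $\cX(2X)$, and we consider only such grids.

A character $\eta$ lies in a grid as soon as it has $d$ active primes beyond $t_0$ and $Q(\eta)$ has no prime factors $t_0<\ell<\ell'<2\ell$. Cut $(t_0,X]$ into $d$ ranges of equal length on the $\log\log$ scale. By (\ref{HT}), only $o(N(X))$ characters lack an active prime in one of these ranges. By (\ref{count}), the second condition fails for $O(N(X)/\log t_0)$ characters. Applying (\ref{HT}) with $\mathrm w'(\ell)=2\mathrm w(\ell)$ shows that (G1) fails for $o(N(X))$ characters.

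For (G2), note that a non-trivial irreducible character of $\Gal(L/\Q)$ is a faithful character for a non-trivial Galois subfield. All discriminants involved are $X^{O(1)}$. So for large $X$, only the exceptional fields of Theorem~\ref{LOS}, applied with $\epsilon=1/(4D)$, can cause (\ref{good}) to fail.

Let $r_L$ be the product of the primes ramified in $L$ and not dividing $M_0$. Since $\Delta_L\ll_D r_L^D$, the sum of $r_L^{-1/3}$ over exceptional $L$ with $r_L>Y$ is $O_D(Y^{-1/12})$. If $r_L$ divides $Q(\eta)Q(\eta')$, then $Q(\eta)$ or $Q(\eta')$ is a multiple of a divisor $r\geq\sqrt{r_L}$ of $r_L$. Hence (\ref{count}) gives
$$\sum_\cG\frac{\#\{(\eta,\eta')\in\cG^2:r_L\mid Q(\eta)Q(\eta')\}}{\#\cG}\ll r_L^{-1/3}N(X).$$
Since $t_0^{-1/12}=o(\delta)$, the grids in which fields with $r_L>t_0$ spoil more than a proportion $\delta$ of the pairs contain $o(N(X))$ characters in all. A field with $r_L\le t_0$ matters only when $r_L\mid Q(\eta_0)$. The grids affected by such a field with $r_L>Y$ contain $O_D(Y^{-1/12}N(X))$ characters. The finitely many fields with $r_L\le Y$ satisfy (\ref{good}) for large $X$, by the Chebotarev theorem with its classical error term. It remains to let $Y$ tend slowly to infinity.
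\end{proof}

\section{Selmer complexes on a grid}\label{selmer}

Let $\zeta$ be our primitive $p^m$-th root of unity and $\pi=\zeta-1$. Let $\cO=\Z_p[\psi,\zeta]$, with uniformizer $\varpi$ and residue field $\F=\F_p(\bar\psi)$ of order $q$. Put $\be(s)=\omega_0^{\Tr_{\F/\F_p}(s)}$, where $\omega_0$ is a fixed primitive complex $p$-th root of unity. In this section implied constants may also depend on $d$.

Since $p$ is odd and $\sigma u=u^{-1}$, we may choose the roots $u_n$ so that $\sigma u_n=u_n^{-1}$. Then $\nu(g^\sigma)=-\nu(g)$. For an integer $c\ge0$, let $T_c=\cO^2$ with the action
$$g(s,t)=(\chi_{\cyc}(g)s+\varpi^c\nu(g)t,\ t).$$
It is isomorphic to a lattice in $V\otimes\cO$. Throughout, $T$ denotes either $\cO(1)$ or one of the $T_c$.

\subsection{A matrix over a group ring}
Fix a grid $\cG$ as in Proposition~\ref{grids}; the integer $D$ will be specified in terms of $d$. Let $S$ consist of $S_0$, the places above $p\infty$, and those where $\psi\eta_0$ ramifies. Let $\Sigma$ be the union of $S$ and the places dividing the conductor of some element of $P_{i_1},\dots,P_{i_d}$. Put $\Gamma=G_{K,\Sigma}$.

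Partition each $P_{i_j}$ according to the restrictions of its elements to the $G_w$, $w\in S$. This cuts $\cG$ into product sets, which we call \emph{cells}. We keep only the cells on which $(\psi\eta)_{|G_v}\ne1$. For $\eta$ in such a cell, $\Sigma$ is admissible for $\psi\eta$.

Fix a cell and an element $\eta_*$ of it. Let $\Delta$ be the quotient of $\Gamma$ by the common kernel of the $\eta/\eta_*$, for $\eta$ in the cell. It is a finite abelian $p$-group in which the $G_w$, $w\in S$, have trivial image. For an $\cO[\Delta]$-algebra $R$ finite over $\cO$, put
$$T_R=T(\psi\eta_*)\otimes_\cO R,\qquad T_R^*=\Hom_R(T_R,R(1)),$$
where $\Gamma$ acts on $R$ through $\Delta$. Each $\eta$ in the cell gives a map $\cO[\Delta]\to\cO$, for which $T_\cO=T(\psi\eta)$.

For $w\in S$ finite, let $Z_w$ be the module of all $1$-cocycles $G_w\to T(\psi\eta_*)$. Let $Z_w^*$ be the module of $1$-cocycles with values in the Tate dual whose class is torsion. When $T=T_c$ and $w=\bar v$, we exchange the words ``all'' and ``torsion''. The local condition for $T_R$ at $w$ is the complex $[T(\psi\eta_*)\to Z_w]\otimes_\cO R$, in degrees $0$ and $1$, and similarly for $T_R^*$. At $w\in\Sigma\setminus S$ we take the zero condition. The local cohomology vanishes at those places, since they split in $K(\mu_p)$ and $\bar\psi_{|G_w}\neq1$. Let $C(T_R)$ and $C(T_R^*)$ be the associated Selmer complexes \cite[\S6.1]{Ne}.

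\begin{lemma}\label{matrix}
There is an $n\times n$ matrix $A$ with entries in the maximal ideal of $\cO[\Delta]$, where $n\ll(\log\log X)^2$, such that, functorially in $R$,
$$C(T_R)\simeq[R^n\xrightarrow{A_R}R^n],\qquad C(T^*_R)\simeq[R^n\xrightarrow{A_R^t}R^n]$$
in degrees $1$ and $2$. The duality pairing between $\rH^2(C(T_R))$ and $\rH^1(C(T_R^*))$ becomes the standard one up to sign. The maps from $\rH^1(C(T_\F))=\F^n$ to $\rH^1(\Gamma,T_\F)$, and from $\rH^1(C(T^*_\F))=\F^n$ to $\rH^1(\Gamma,T^*_\F)$, are injective.
\end{lemma}
\begin{proof}
The modules $Z_w$ and $Z_w^*$ are free of finite rank over $\cO$. As $p$ is odd, the Selmer complexes are therefore perfect and commute with base change \cite[Proposition 1.6.5]{FK}. These modules are saturated in the cochains. So over $\F$ the local conditions induce an isomorphism on $\rH^0$ and an injection on $\rH^1$, which gives the last assertion.

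The cup product of $Z_w$ and $Z_w^*$ consists of coboundaries, because $\rH^2(K_w,\cO(1))$ is torsion-free. By local duality their images in residual cohomology are exact annihilators of each other. The duality theorem \cite[Theorem 6.3.4]{Ne} then says that the cup product identifies $C(T_R^*)$ with $\RHom_R(C(T_R),R)[-3]$; by Nakayama's lemma this need only be checked for $R=\F$.

Neither $T_\F$ nor $T_\F^*$ has $\Gamma$-invariants, so $C(T_\F)$ has cohomology only in degrees $1$ and $2$. Its Euler characteristic is zero, as one sees by specializing at $\eta_*$, inverting $p$ and using Lemma~\ref{basic}. We take for $A$ the differential of a minimal model over $\cO[\Delta]$. Finally $n\le\dim\rH^1(G_{K,S},T_\F)\ll\#S$, and we use (G1).
\end{proof}

\subsection{First order variation}
Let $R$ be an $\cO[\Delta]$-algebra which is finite, local and killed by $\varpi$. Suppose that $T_R$ is unramified outside a $\sigma$-stable set $S^+$, with $S\subset S^+\subset\Sigma$. Let $x\in\ker A_R$ and $y\in\ker A_R^t$, and use the same letters for global cocycles representing them. These factor through $G_{K,S^+}$.

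The class $x\cup y$ is locally trivial. Since $S^+\supset S_0$, it is trivial, so $x\cup y=d\beta$ for a cochain $\beta:G_{K,S^+}\to R(1)$. For $g\in G_{K'}$ with $\bar\psi(g)\neq1$, the operator $g-1$ is invertible on $T_R$, and we put
$$\Phi(g)=\beta(g)-\big\langle(g-1)^{-1}x(g),\,y(g)\big\rangle,\qquad\Phi^-(g)=\Phi(g)-\Phi(g^\sigma).$$

\begin{lemma}\label{variation}
Let $\gl,\gl'$ be auxiliary primes not above $S^+$. Suppose that $\eta_{\gl'}/\eta_\gl=\zeta^\phi$ factors through $\Delta$ and is trivial on $G_w$ for all $w\in S^+$. Make $R'=R[Z]/(Z^2)$ an $\cO[\Delta]$-algebra by $[g]\mapsto[g](1+\phi(g)Z)$, and write $A_{R'}=A_R+ZA'$. Then, with a sign depending only on conventions,
$$y^tA'x=\pm\big(\Phi^-(\Frob_{\gl'})-\Phi^-(\Frob_\gl)\big).$$
\end{lemma}
\begin{proof}
This is the usual cochain computation of a Cassels--Tate pairing (cf.~\cite{Fl}). The vector $A'x$ represents the image of $x$ under the connecting map of $0\to T_R\to T_{R'}\to T_R\to0$. For $w\in\Sigma\setminus S$ write $x_{|G_w}=dx_w$ with $x_w\in T_R$, and lift all cochains by means of $R\subset R'$.

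The image of $x$ is then the $2$-cocycle $\phi\cup x$. Its local trivialization is $-\phi\cup x_w$ at $w\in\Sigma\setminus S$, and its local components at $w\in S$ are zero, since $\phi$ vanishes there. As $\phi\cup x\cup y=-d(\phi\cup\beta)$, its pairing with $y$ is
$$\pm\sum_{w\in\Sigma\setminus S}\inv_w\big(\phi\cup(\beta-x_w\cup y)\big).$$
The terms with $w\in S^+$ vanish. For the other $w$, the cocycle $\beta-x_w\cup y$ is an unramified homomorphism with value $\Phi(\Frob_w)$ at Frobenius. So the term at $w$ depends only on $\phi_{|I_w}$, and does so additively.

By the normalization of $\xi_\gl$, the character $\eta_\gl$ contributes $\Phi(\Frob_\gl)$ at $\gl\cap K$, up to a fixed sign. Conjugation by $\sigma$ preserves invariants, fixes $\mu_p$ and inverts $\eta_\gl$. So with the same sign it contributes $-\Phi(\Frob_\gl^\sigma)$ at the conjugate place. The same holds for $\gl'$.
\end{proof}

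\subsection{Equidistribution}
Write $A(\eta)$ for the specialization of $A$ at $\eta$. For $k\geq1$ let $E_k=E_k(\eta)\subset\F^n$ be the reduction of
$$\{x\in\cO^n:A(\eta)x\equiv0\bmod\pi^k\},$$
and define $E_k^*$ in the same way using $A(\eta)^t$. These two spaces have the same dimension, decrease with $k$, and depend only on $A(\eta)\bmod\pi^k$. Using such lifts $x$ and $y$, we get a well-defined bilinear pairing
$$E_k\times E_k^*\to\F,\qquad[\bar x,\bar y]_{k,\eta}=\pi^{-k}y^tA(\eta)x\bmod\varpi .$$
Its left and right kernels contain $E_{k+1}$ and $E^*_{k+1}$.

An \emph{atom of level $k$} is the set of $\eta$ in a given cell with a given value of $A(\eta)\bmod\pi^k$. By (G1) and Lemma~\ref{matrix}, for $k\le d$ the number of atoms in $\cG$ is $\delta^{-o(1)}$, and so is $q^n$.

Let $U$ be the group of $g\in G_{K'}$ with $\bar\psi(g)=1$ and $\nu(g)\equiv0\pmod p$. It is normal in $G_K$, stable under $\sigma$, and contains $\sigma^2$. It acts trivially on $T_\F$ and $T_\F^*$, so cohomology classes with values in these modules restrict to homomorphisms on $U$.

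\begin{defn}
For $\bar x\in\rH^1(\Gamma,T_\F)$, $\bar y\in\rH^1(\Gamma,T_\F^*)$ and $g_1,g_2\in U$, put
\begin{align*}
\Omega_k(g_1,g_2)={}&\langle\bar x(g_1),\bar y(g_2)\rangle+\langle\bar x(g_2^\sigma),\bar y(g_1^\sigma)\rangle\\
&+(-1)^k\big(\langle\bar x(g_2),\bar y(g_1)\rangle+\langle\bar x(g_1^\sigma),\bar y(g_2^\sigma)\rangle\big).
\end{align*}
The pair $(\bar x,\bar y)$ is \emph{$k$-degenerate} if $\Tr_{\F/\F_p}\Omega_k$ vanishes identically. This depends only on the parity of $k$. The pair is \emph{effective} if it fails to be $k$-degenerate for at least one parity.
\end{defn}

\begin{prop}\label{equi}
Suppose that $D$ is large in terms of $d$, and that $X$ is large. Let $\ga$ be an atom of level $k\le d$, and suppose that $(\bar x,\bar y)\in E_k\times E_k^*$ is not $k$-degenerate. Then
$$\Big|\sum_{\eta\in\ga}\be\big([\bar x,\bar y]_{k,\eta}\big)\Big|\le\delta^{2^{-d}}\,\#\cG .$$
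\end{prop}
\begin{proof}
\emph{Step 1: reduction to boxes.}
Extend the summand by zero to the cell. By Fourier inversion it is an average, with coefficients of modulus one, of functions $\Xi(A(\eta))$. Here $\Xi$ runs over the additive characters of $M_n(\cO/\pi^k\varpi)$ such that $\Xi(\pi^kB)=\be(\bar y^tB\bar x)$ for all matrices $B$. So it suffices to bound the sum of one $\Xi(A(\eta))$ over the cell.

Fix the coordinates $\eta_{k+1},\dots,\eta_d$. Let $C_j\subset P_{i_j}$, $1\le j\le k$, be the other factors of the cell. Fix one value of $\eta_k\in C_k$, and partition $C_1\times\dots\times C_{k-1}$ into $\delta^{-o(1)}$ parts according to $A\bmod\pi^k$ at that value. Let $\mathcal P$ be one of the parts.

A \emph{box} is a choice of $\eta_j,\eta'_j\in P_{i_j}$ for each $j<k$; it has $2^{k-1}$ vertices. If these all lie in $\mathcal P$, let $\partial A(\eta_k)$ be the alternating sum of $A$ over them, with last coordinate $\eta_k\in C_k$, and put
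$$s=\frac1{\#P_{i_k}}\sum_{\eta_k\in C_k}\Xi(\partial A(\eta_k)).$$
Otherwise put $s=0$. After $k-1$ applications of the Cauchy--Schwarz inequality, we obtain
$$\Bigg|\frac{\sum_{\mathcal P\times C_k}\Xi(A(\eta))}{\#P_{i_1}\cdots\#P_{i_k}}\Bigg|^{2^{k-1}}\le\text{the average of $|s|$ over all boxes}.$$
Let $\ell_j,\ell_j'$ be the conductors of $\eta_j,\eta_j'$. By (G2), outside a proportion $O(\delta)$ of the boxes, we have $\ell_j\ne\ell_j'$ for all $j<k$ and the integer $Q^+=Q(\eta_0)\prod_{j<k}\ell_j\ell_j'$ is good. It is enough to prove that $s\ll\delta$ for such a box with vertices in $\mathcal P$.

\emph{Step 2: the matrix vanishes along the box.}
Write $\eta_j'/\eta_j=\zeta^{\phi_j}$. Let
$$R=\F[Z_1,\dots,Z_{k-1}]/(Z_1^2,\dots,Z_{k-1}^2),$$
which is an $\cO[\Delta]$-algebra by $[g]\mapsto\prod_j(1+\phi_j(g)Z_j)$. Let $\tp:R\to\F$ be the coefficient of $Z_1\cdots Z_{k-1}$.

We have $\zeta^i-1\equiv i\pi\pmod{\pi^2}$. So the iterated difference of $A$ in a set $I$ of directions is congruent, modulo $\pi^{\#I}\varpi$, to $\pi^{\#I}$ times the coefficient of $\prod_{j\in I}Z_j$ in $A_R$. By the choice of $\mathcal P$, these coefficients vanish for $I\ne\emptyset$. The constant coefficient vanishes too, so $A_R=0$.

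We may therefore regard $\bar x,\bar y\in\F^n\subset R^n$ as elements $x\in\ker A_R$ and $y\in\ker A_R^t$. Define $\beta$ and $\Phi^-$ as above, with $S^+$ the union of $S$ and the places above the $\ell_j\ell_j'$, $j<k$.

\emph{Step 3: the summand depends on a Frobenius element.}
Cut $C_k$ into $O(1)$ pieces according to the restrictions of $\eta_k$ to the $G_w$, $w\in S^+$. Let $\eta_\gl,\eta_{\gl'}$ be in the same piece. The congruence of Step 2, with one more direction, reads
$$\partial A(\eta_{\gl'})-\partial A(\eta_\gl)\equiv\pi^k\tp(A')\pmod{\pi^k\varpi},$$
with $A'$ as in Lemma~\ref{variation}. Hence, on each piece, $\Xi(\partial A(\eta_\gl))$ is a constant times $\be(\pm\tp\Phi^-(\Frob_\gl))$, for any choice of Frobenius element.

By (\ref{kummer}) a piece is detected by power residue symbols. So it remains to show that $\sum\Theta(\Frob_\gl)\ll\delta\,\#P_{i_k}$, where the sum is over the primes of $K'$ whose norm is a prime in $J_{i_k}$, and $\Theta$ is the following function on $G_{K'}$. For an $S^+$-unit $a$ of $K$, we put
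$$\Theta(g)=\frac{g(a^{1/p^m})}{a^{1/p^m}}\;\be\big(\pm\tp\Phi^-(g)\big)$$
if $g$ fixes $K''$ and $\bar\psi(g)\ne1$, and $\Theta(g)=0$ otherwise.

The cochains $x,y,\beta$ define a block triangular action of $G_{K,S^+}$ on the finite module $R(1)\oplus T_R^*\oplus R$, whose order is bounded in terms of $d$. Hence $\Theta$ factors through $\Gal(L/K')$, where $L/\Q$ is Galois, unramified outside $M_0Q^+$, and of degree bounded in terms of $d$. We take $D$ to be at least this bound.

Suppose that $\Theta$ has mean zero. Then the class function induced from it to $\Gal(L/\Q)$ is a bounded linear combination of non-trivial irreducible characters. The required estimate follows from (\ref{good}), since $\#P_{i_k}\gg t/\log t$ for $t\in J_{i_k}$.

\emph{Step 4: the mean is zero.}
Choose $g_1,g_2\in U$ with $\be(\Omega_k(g_1,g_2))\ne1$. For $j<k$ choose $\gamma_j$ in an inertia group above $\ell_j$ with $\phi_j(\gamma_j)=1$. The classes $\bar x,\bar y$ are unramified at $\ell_j$. So, after multiplying $g_1$ and $g_2$ by powers of the $\gamma_j$, we may assume that they act trivially on $T_R$.

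Put $z=(g_1g_2)^{-1}g_2g_1$. It acts trivially on $T_R$ and on abelian extensions of $K'$, and $x(z)=y(z)=0$. The relation $d\beta=x\cup y$ gives
\begin{gather*}
\beta(z)=\langle x(g_1),y(g_2)\rangle-\langle x(g_2),y(g_1)\rangle,\\
\Phi^-(gz)=\Phi^-(g)+\beta(z)-\beta(z^\sigma).
\end{gather*}
Replacing $g_1$ by $\gamma_jg_1\gamma_j^{-1}g_1^{-1}$ multiplies $x(g_1)$ and $y(g_1^\sigma)$ by $Z_j$. It multiplies $y(g_1)$ and $x(g_1^\sigma)$ by $-Z_j$. After doing this for each $j<k$, we obtain an element $z$ for which $\tp(\beta(z)-\beta(z^\sigma))$ is the original value of $\Omega_k(g_1,g_2)$. Right translation by this $z$ multiplies $\Theta$ by a constant different from $1$. Hence $\Theta$ has mean zero.
\end{proof}

\section{Proof of the main theorem and of its corollary}\label{proofs}

We keep the grid $\cG$. Write $\PP$ for the uniform probability measure on $\cG$, restricted to the cells that we kept. The terms $o(1)$ below tend to zero as $X\to\infty$ with $d$ fixed, uniformly in $\cG$. All other constants are independent of $d$.

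\subsection{Survival of Selmer classes}
Let $\ga$ be an atom of level $k\le d$ and let $\bar x\in E_k$. The $\bar y\in E_k^*$ for which $(\bar x,\bar y)$ is $k$-degenerate form a subgroup; let $i_k(\bar x)$ be its index. The average of $\be([\bar x,\bar y]_{k,\eta})$ over $\bar y\in E_k^*$ is $0$ or $1$, and it is $1$ if $\bar x\in E_{k+1}(\eta)$. So Proposition~\ref{equi} gives
\begin{equation}\label{survive}
\PP\big(\eta\in\ga,\ \bar x\in E_{k+1}\big)\le\frac{\PP(\ga)}{i_k(\bar x)}+\delta^{2^{-d}} .
\end{equation}
The same holds with the roles of $E_k$ and $E_k^*$ exchanged. The error terms add up to $o(1)$ when summed over all $\ga$ and $\bar x$.

\begin{lemma}\label{decay}
If $k+2j\le d$ and $C\geq1$, then
$$\PP\big(\#E_k\le C,\ E_{k+2j}\times E^*_{k+2j}\text{ contains an effective pair}\big)\le2Cp^{-j}+o(1).$$
\end{lemma}
\begin{proof}
Fix a parity. For $i\geq k$, let $n_i(\eta)$ be the number of $\bar x\in E_i$ which form, with some element of $E_i^*$, a pair that is non-degenerate for this parity. Set $n_i(\eta)=0$ if $\#E_k>C$. Then $n_i$ is constant on atoms of level $i$ and non-increasing in $i$, and $n_k\le C$. When $i$ has the chosen parity, (\ref{survive}) gives $\int n_{i+1}\,d\PP\le p^{-1}\int n_i\,d\PP+o(1)$. This happens for $j$ values of $i$ in $[k,k+2j)$. Now sum over the two parities.
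\end{proof}

We shall use that the restriction maps
\begin{equation}\label{inj}
\rH^1(K,\F(\bar\psi^{\pm1})(i))\longrightarrow\Hom(U,\F),\qquad i\in\Z,
\end{equation}
are injective. Indeed, $G_{K(\mu_p)}/U$ has an element of order prime to $p$ on which $\bar\psi\ne1$. This element fixes the $p$-extension $K'(u^{1/p})$ of $K(\mu_p)$, so it is central in $G_K/U$. It acts on the coefficients by a scalar different from $1$, so $G_K/U$ has no cohomology.

\subsection{The exponent of a class group}

\begin{prop}\label{exponent}
For every $\epsilon>0$ there is $k_1$ such that, if $d\ge k_1$, the group $\rH^2(\Gamma,\cO(\psi\eta)(1))$ is killed by $p\pi^{k_1}$ outside a set of measure at most $\epsilon+o(1)$.
\end{prop}
\begin{proof}
Take $T=\cO(1)$, and view $E_k$ and $E^*_k$ inside $\Hom(U,\F)$ by Lemma~\ref{matrix} and (\ref{inj}). Since $\F=\F_p(\bar\psi)$, there is at most one automorphism $\iota$ of $\F$ with $\iota\circ\bar\psi^{-1}=\bar\psi$. If it exists, define a semilinear operator on $\Hom(U,\F)$ by $(\theta x)(g)=\iota(x(g^\sigma))$. Otherwise put $\theta=0$.

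The function $\Tr_{\F/\F_p}\Omega_k\in\Hom(U,\F)^{\otimes2}$ is the sum of the Galois conjugates of the four terms of $\Omega_k$. Each of these conjugates is an eigenvector for conjugation by $G_K$ in the variable $g_1$. Take the component on which $G_K$ acts as on $\F(\bar\psi)(1)$. This character is totally even, whereas the conjugates of $\bar\psi^{\pm1}$ are totally odd. We find that every $k$-degenerate pair satisfies
\begin{equation}\label{theta}
\bar x\otimes\bar y+(-1)^k\,\theta\bar x\otimes\theta\bar y=0 .
\end{equation}
In particular every pair of non-zero classes is effective.

We claim that $\PP(\#E_4>C)\ll1/C+o(1)$ for $C\geq9q^2$. Call a non-zero class $\bar x$ \emph{generic} if $\theta\bar x\notin\F^\times\bar x$. By (\ref{theta}), a generic class forms a degenerate pair only with $0$. Since $\#E_1=\#E_1^*$, (\ref{survive}) shows that $E_2$ contains on average at most $1+o(1)$ generic classes. The same is true of $E_2^*$.

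Suppose that $\#E_2>C$. If $\theta=0$, all non-zero classes are generic. If $\iota\neq1$, the solutions of $\theta\bar x=t\bar x$, for a given $t\in\F^\times$, form a vector space over the fixed field of $\iota$. A basis of this space is linearly independent over $\F$, so at most $(\#E_2)^{1/2}$ solutions lie in $E_2$. If $\iota=1$, then $\theta$ is a linear involution and the classes which are not generic lie in its two eigenspaces. In every case at least a third of $E_2$ is generic, unless $\iota=1$ and $\theta$ is a scalar on $E_2$. The same applies to $E_2^*$.

Thus, outside a set of measure $O(1/C)+o(1)$, either $\#E_2\le C$, or $\theta$ acts by a sign on each of $E_2$ and $E_2^*$. Consider an atom of level $2$ of the second kind. By (\ref{theta}) there is $k\in\{2,3\}$ such that no pair of non-zero classes in $E_2\times E_2^*$ is $k$-degenerate. By (\ref{survive}), the integral of $\#E_4-1$ over all these atoms is at most $1+o(1)$. The claim follows.

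By the claim and Lemma~\ref{decay}, we can choose $C$ and then $k_1$ so that $\PP(E_{k_1}\ne0)\le\epsilon+o(1)$. If $E_{k_1}(\eta)=0$, then $\pi^{k_1}$ kills the cokernel of $A(\eta)$. This cokernel surjects onto the kernel of
$$\rH^2(\Gamma,\cO(\psi\eta)(1))\to\bigoplus_{w\in\Sigma}\rH^2(K_w,\cO(\psi\eta)(1)).$$
The local groups are killed by $p$, by local duality, because $(\psi\eta)_{|G_w}$ is non-trivial and of finite order.
\end{proof}

\subsection{Choice of a lattice}

\begin{lemma}\label{lattice}
Given $k_1$, there are integers $c_1$ and $k_2$, independent of $d$, $X$ and $\cG$, with the following property. Suppose that $p\pi^{k_1}$ kills $\rH^2(\Gamma,\cO(\psi\eta)(1))$ and that $\Sel_\Sigma(\psi\eta)\ne0$. Then there is $c\le c_1$ such that, for $T=T_c$:
\begin{enumerate}
\item $\#E_{k_2}(\eta)\le q^2$;
\item $E_k(\eta)\times E_k^*(\eta)$ contains an effective pair for every $k$.
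\end{enumerate}
\end{lemma}
\begin{proof}
Write $\psi'=\psi\eta$ and $\varrho=p\pi^{k_1}$.

We prove (1) for every $c$. By Poitou--Tate duality, the locally trivial part of $\rH^2(\Gamma,\cO(\psi'))$ is dual to a subgroup of
$$\rH^1(\Gamma,\cO(\psi'^{-1})(1)\otimes\Q_p/\Z_p)\simeq\rH^2(\Gamma,\cO(\psi'^{-1})(1)),$$
the isomorphism coming from Lemma~\ref{basic}(2). Conjugating by $\sigma$ shows that this group is killed by $\varrho$.

The local groups $\rH^2(K_w,\cO(\psi'))$, $w\in\Sigma$, also have bounded exponent. They are killed by $p$ if $w\nmid p$ and $\psi'$ ramifies at $w$, and they vanish at the other $w\nmid p$. For $w\mid p$ their exponent is bounded in terms of $\psi_{|I_w}$.

So $\rH^2(\Gamma,T_c(\psi'))$ is killed by $\pi^{k_2}/\varpi$, for some $k_2$ depending only on $k_1$, $\psi$ and $m$. A class modulo $\varpi$ which lifts modulo $\pi^{k_2}$ then lifts to $\rH^1(\Gamma,T_c(\psi'))$. This module is free of rank $2$, which gives (1).

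For (2), represent a non-zero element of $\Sel_\Sigma(\psi')$ by a cocycle $(h_0,b)$ defined over $\cO[1/p]$. We can arrange that $b$ is $\cO$-valued and has non-zero class modulo $\varpi$. Now $\varrho\,\nu\cup b$ is an integral coboundary, and $\psi'(1)$ has no rational cohomology. So $\varrho h_0$ becomes integral after $h_0$ is changed by a coboundary.

Let $c\geq0$ be minimal such that $h=\varpi^ch_0$ can be made integral in this way. Then $c\le c_1$, where $c_1$ is the $\varpi$-adic valuation of $\varrho$. The pair $x=(h,b)$ is a cocycle with values in $T_c(\psi')$ which satisfies our local conditions. Hence its reduction $\bar x=(\bar h,\bar b)$ lies in $E_k$ for all $k$.

The pairing $\langle(s,t),(s',t')\rangle=st'-ts'$ identifies the Tate dual of $T_c(\psi')$ with $T_c(\psi'^{-1})$. Since $\nu(g^\sigma)=-\nu(g)$, the formula
$$y(g)=\big(-h(g^\sigma),\,b(g^\sigma)\big)$$
defines a cocycle with values in this dual. Its class is torsion at $v$, because that of $x$ is torsion at $\bar v$. It is torsion at the places of $\Sigma$ prime to $p$ by Lemma~\ref{basic}(1). So $\bar y\in E_k^*$ for all $k$.

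By (\ref{inj}), $\bar b_{|U}\ne0$. We also have $\bar h_{|U}\ne0$. Indeed, if $c>0$ then $\bar h$ is a cocycle, and it is not a coboundary by the minimality of $c$; so (\ref{inj}) applies. If $c=0$ and $\bar h_{|U}=0$, then $\bar x(U)$ spans a stable line splitting $T_0/\varpi$. This is impossible, since $u$ is not a $p$-th power in $K$.

Hence there is $g\in U$ with $\bar h(g)\bar b(g)\ne0$. Take $g_1=g$ and $g_2^\sigma=g$. For $t\in\F^\times$ and the pair $(\bar x,t\bar y)$ we find, using $\sigma^2\in U$,
$$(\Omega_1+\Omega_2)(g_1,g_2)=8t\,\bar h(g)\bar b(g).$$
As $p$ is odd, this has non-zero trace for a suitable $t$. The pair $(\bar x,t\bar y)$ is then effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Squaring is a bijection of $\cX$ which preserves conductors. Let $\mathcal E$ be the set of the squares of those $\eta\in\cX^{\reg}$ for which $e(f_{\eta,\alpha})\neq2$. Since $\cX^{\reg}$ contains at least half of $\cX(X)$, it suffices to show that $\#(\mathcal E\cap\cX(X))=o(N(X))$.

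Let $\epsilon>0$. Choose $k_1$ by Proposition~\ref{exponent}, and then $c_1$ and $k_2$ by Lemma~\ref{lattice}. Choose $j$ such that $2(c_1+1)q^2p^{-j}\le\epsilon$. Put $d=\max(k_1,k_2+2j)$, and take $D$ as in Proposition~\ref{equi}.

Let $\cG$ be one of the grids of Proposition~\ref{grids}. An element $\eta$ of $\mathcal E\cap\cG$ lies in a cell that we kept, and $\Sel_\Sigma(\psi\eta)\neq0$ by Proposition~\ref{crit}. Apply Proposition~\ref{exponent} and Lemma~\ref{lattice}, and then Lemma~\ref{decay} to each of $T_0,\dots,T_{c_1}$. This gives
$$\PP(\mathcal E\cap\cG)\le\epsilon+2(c_1+1)q^2p^{-j}+o(1)\le2\epsilon+o(1).$$
Summing over the grids, which are disjoint and contained in $\cX(2X)$, we get
$$\#(\mathcal E\cap\cX(X))\le2\epsilon N(2X)+o(N(X)).$$
By (\ref{count}), $N(2X)\ll N(X)$ with a constant independent of $\epsilon$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

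\begin{proof}[Proof of Corollary~\ref{corollary}]
Suppose that the index at $f_{\eta,\alpha}$ is $2$. A uniformizer of $\Lambda$ is then $Y^2$ times a unit of $\cT\simeq\bar\Q_p[[Y]]$, and every such unit is a square. This gives the first assertion. By \cite[Theorem 7.2]{BD}, $\cT$ is also the completed local ring of the full Hecke algebra. So by the duality between cusp forms and Hecke algebras, the generalized eigenspace is dual to $\cT/\gm_\Lambda\cT$ (cf.~\cite[\S2.3]{BeD2}), which has dimension $2$.
\end{proof}

\end{document}
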